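\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Broken Lefschetz fibrations and mapping tori]
{Broken Lefschetz fibrations \\ and mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Baykur and Hayano that
simplified broken Lefschetz fibrations of genus at least three are classified
by their Hurwitz cycle systems. We regard the round cobordism as the mapping
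torus of a symmetry of a Morse function with one critical point, and show that
such a symmetry is determined up to isotopy by its action on a single fiber.
The argument needs neither a normal form along the round locus nor the topology
of spaces of curves, and it recovers the classification of honest Lefschetz
fibrations along the way.
\end{abstract}

\maketitle

\section{Introduction}

A broken Lefschetz fibration is a map from a smooth $4$-manifold onto a surface
with two kinds of critical points: isolated Lefschetz singularities and circles
of indefinite folds \cite{ADK}. Every closed oriented $4$-manifold carries one
over the $2$-sphere which is \emph{simplified} in the sense of Baykur
\cite{B,W}. Roughly speaking, there is then at most one fold circle, with a
genus-$g$ Lefschetz fibration on one side of it and a trivial genus-$(g-1)$
bundle on the other. We only consider simplified fibrations, and call them BLFs.

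A genus-$g$ BLF gives rise to curves on the closed surface $\Sigma_g$: the
vanishing cycle $c$ of the fold, and the vanishing cycles $c_1,\ldots,c_n$ of
the Lefschetz points. A tuple $(c;c_1,\ldots,c_n)$ of isotopy classes of
unoriented essential simple closed curves, with $c$ non-separating, is a
\emph{Hurwitz cycle system} if the product of right-handed Dehn twists
$\mu=t_{c_n}\cdots t_{c_1}$ satisfies
\[ \mu(c)=c \quad\text{and}\quad \Phi_c(\mu)=1 , \]
where $\Phi_c(\mu)$ is the mapping class induced on the surface surgered along
$c$. To include fibrations without folds, we also allow $c=\emptyset$, in which
case the condition is $\mu=1$. \emph{Hurwitz equivalence} is generated by the
\emph{elementary transformations}
\[ (c;\ldots,c_i,c_{i+1},\ldots)\longrightarrow
   (c;\ldots,c_{i+1},t_{c_{i+1}}(c_i),\ldots) \]
and by the \emph{simultaneous action} of a mapping class on all the curves. An
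\emph{isomorphism} from $f\colon X\to S^2$ to $f'\colon X'\to S^2$ is a pair of
orientation-preserving diffeomorphisms $\Psi\colon X\to X'$ and
$\psi\colon S^2\to S^2$ with $f'\circ\Psi=\psi\circ f$. In
Section~\ref{S:main} we give a new proof of the following result.

\begin{theorem}[Baykur--Hayano {\cite[Theorem 1.1]{BH}}]\label{T:main}
For every $g\geq 3$, taking vanishing cycles defines a bijection
\[
\left\{\begin{array}{c}\text{isomorphism classes of}\\
\text{genus-$g$ BLFs}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{Hurwitz equivalence classes of}\\
\text{Hurwitz cycle systems on $\Sigma_g$}\end{array}\right\}.
\]
\end{theorem}

\noindent The case without folds is due to Kas \cite{Kas} and Matsumoto
\cite{Mat}; we do not assume it.

The proof in \cite{BH} starts with the isomorphism of the higher genus sides
given by Matsumoto's theorem, and extends it across the fold. Since the map is
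then already prescribed over a whole circle, two horizontal distributions have
to be matched all the way around. This is done with a normal form along the
fold circle, obtained from a theorem of J\"anich \cite{J}, and with the simple
connectivity of the components of the space of circles in $\Sigma_g$ \cite{I}.
The realization of Hurwitz cycle systems is taken from \cite{B}.

We work in the opposite order. We first construct the isomorphism near the
critical values, prescribing only its isotopy class on one nearby fiber. Near
the fold this is a question about $\pi_0$ of the symmetry group of a single
Morse function, answered in Proposition~\ref{P:aut}, which also gives the
realization. The local isomorphisms are then joined along arcs, and two disks
remain to be filled in. Apart from basic differential topology and the standard
facts on vanishing cycles in Section~\ref{S:BLF}, we use just two results, both
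of which are also used in \cite{BH}: the Earle--Eells theorem, and a textbook
fact on subsurfaces which is needed there already to define $\Phi_c$.

The individual tools are not new. Splitting a neighborhood of a singular fiber
into a local model and a product is standard in Picard--Lefschetz theory.
Linearizing a diffeomorphism by rescaling is classical; level-preserving
versions, as well as connections preserving a Morse--Bott function, were
studied by Khokhliuk and Maksymenko \cite{KM1,KM2}. Morse functions on slices
appear in the classification of round fold maps by Kitazawa and Saeki
\cite{KS}, and Behrens \cite{Be} combines mapping tori of surfaces with the
Earle--Eells theorem in his work on fibrations with folds and cusps.

\section{Preliminaries}

All manifolds are smooth and oriented, and all diffeomorphisms preserve
orientation. We assume $g\geq2$ until the last step of the proof.

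\subsection{Broken Lefschetz fibrations}\label{S:BLF}

We write $q$ for either of the following quadratic maps, and $\rho$ for the
accompanying symmetry:
\[
\begin{array}{llll}
\text{(Lefschetz)} & q\colon\C^2\to\C, & q(z,w)=zw, & \rho(z,w)=(w,z),\\[2pt]
\text{(fold)} & q\colon\R\times\C\to\R, & q(x,z)=|z|^2-x^2, &
\rho(x,z)=(-x,\bar z).
\end{array}
\]
In both cases $\rho$ is an orientation-preserving isometry with $q\circ\rho=q$.
A critical point of $f\colon X^4\to S^2$ is a \emph{Lefschetz point} if $f$ is
the first map in oriented charts, and an \emph{indefinite fold} if
$f(t,v)=(t,q(v))$ in some charts, with $q$ the second map.

For a \emph{BLF} we require that $X$ is closed, that the fibers are connected,
and that $f$ is injective on its critical set, which consists of finitely many
Lefschetz points and at most one circle $Z$ of indefinite folds. The
\emph{round image} $f(Z)$ divides $S^2$ into the \emph{higher side} and the
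\emph{lower side}, where the regular fibers have genus $g$ and $g-1$
respectively. (If $Z=\emptyset$, the higher side is $S^2$.) We further require
that the Lefschetz values $y_1,\ldots,y_n$ lie on the higher side, and that $f$
is relatively minimal, i.e.\ their vanishing cycles are essential.

Take a regular value $y_0$ on the higher side and a \emph{marking}
$f^{-1}(y_0)\cong\Sigma_g$. A \emph{path system} consists of embedded arcs
$\alpha,\alpha_1,\ldots,\alpha_n$ in the higher side, leaving $y_0$ in this
counterclockwise order and otherwise disjoint, where $\alpha_i$ ends at $y_i$
(after renumbering) and $\alpha$ ends transversely on $f(Z)$. If $Z=\emptyset$,
then $\alpha$ is an auxiliary arc of regular values. Each arc has a vanishing
cycle, which depends only on its isotopy class, and we obtain the \emph{cycle
system} $(c;c_1,\ldots,c_n)$ of $f$, with $c=\emptyset$ if $Z=\emptyset$.

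We recall two facts about Lefschetz fibrations over a disk with base point on
the boundary \cite[Section 8.2]{GS}. The monodromy along the boundary is
$t_{c_n}\cdots t_{c_1}$. Moreover, since half twists generate the braid group,
any two choices of $\alpha_1,\ldots,\alpha_n$ are related by isotopies and by
sliding arcs over their neighbors; the effects of these slides on the vanishing
cycles are precisely the elementary transformations and their inverses.

\subsection{Mapping class groups}

For a compact surface $S$, let $\Map(S)$ be the group of isotopy classes of
diffeomorphisms which are the identity near $\partial S$. For a non-separating
curve $c\subset\Sigma_g$, let $\Map(\Sigma_g)(c)$ be the stabilizer of its
unoriented isotopy class. The \emph{capping homomorphism}
$\Phi_c\colon\Map(\Sigma_g)(c)\to\Map(\Sigma_{g-1})$ is defined by choosing a
representative which preserves $c$, cutting along $c$, and extending over two
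capping disks. (That the choice is irrelevant also follows from
Proposition~\ref{P:aut}.) Here are the two results we quote.

\begin{theorem}[{\cite[Theorem 3.18]{FM}}]\label{T:kernel}
Let $S\subset\Sigma_g$ be the complement of an open annulus around a
non-separating curve, and let $\delta_1,\delta_2\subset S$ be parallel to its
two boundary components. The kernel of $\Map(S)\to\Map(\Sigma_g)$ is generated
by $t_{\delta_1}t_{\delta_2}^{-1}$.
\end{theorem}

\begin{theorem}[Earle--Eells \cite{EE}]\label{T:EE}
For $k\geq2$, the components of $\Diff(\Sigma_k)$ are contractible.
\end{theorem}

\noindent Consequently, an isomorphism between two $\Sigma_k$-bundles over a
disk, given near the boundary, extends over the disk: in trivializations its
boundary values form a loop in $\Diff(\Sigma_k)$, and this loop is
null-homotopic.

\section{Classification of broken Lefschetz fibrations}\label{S:main}

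\subsection{Neighborhoods of singular fibers}

The two kinds of singularities can at first be treated together. Let $D$ be the
disk or interval $\{|u|\leq\e\}$ in the target of $q$.

\begin{definition}
A \emph{block}, of Lefschetz or fold type, is a map $h\colon W\to D$ from a
compact manifold, with closed connected regular fibers and exactly one critical
point, together with an oriented chart around this point, with range
$\{v : |v|^2<4\e,\ q(v)\in D\}$, in which $h=q$. An \emph{isomorphism} of
blocks is a diffeomorphism commuting with the maps to $D$; it need not respect
the charts.
\end{definition}

Let $N\subset W$ be the part $|v|^2\leq3\e$ of the chart. The \emph{top fiber}
$F=h^{-1}(\e)$, which will have genus $g$, meets $N$ in an annulus. Its core is
the vanishing cycle, always assumed essential, and $\rho$ reverses the
orientation of this core. In a fold block, the \emph{bottom fiber}
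$h^{-1}(-\e)$ meets $N$ in two disks; since it is connected, the vanishing
cycle is non-separating.

We will freely \emph{shrink} a block by decreasing $\e$, identifying the fibers
over $(0,\e]$, and likewise those over $[-\e,0)$, by parallel transport. The
vanishing cycle does not depend on the chart: after shrinking, the annulus of
one chart lies inside an annulus of the other, and both cores are essential.
Hence isomorphisms preserve vanishing cycles.

Put $S=\overline{F\setminus N}$. Over $D$, the map $q$ is a submersion on each
sphere $|v|^2=r$ with $r>2\e$. Choose a horizontal distribution, off the
critical point, which near $|v|^2=3\e$ is the orthogonal complement of the
fibers within these spheres. Parallel transport along the straight segments
issuing from $\e\in D$ gives
\begin{equation}\label{E:split}
W=N\cup(S\times D),
\end{equation}
where $h$ is the projection on the second piece. Near $\partial S\times D$ this
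product structure is $\rho$-invariant, and is the same for all blocks of a
given type. Conversely, gluing as in \eqref{E:split} produces a block with top
fiber $\Sigma_g$ and any prescribed essential vanishing cycle (non-separating,
for the fold type).

\begin{lemma}\label{L:extend}
Let $W,W'$ be blocks of the same type over $D$. If a diffeomorphism
$\phi\colon F\to F'$ matches the vanishing cycles, then after an isotopy it
extends to an isomorphism $\hat\phi\colon W\to W'$.
\end{lemma}

\begin{proof}
Isotope $\phi$ so that it takes core to core. Read in the charts, it either
preserves or reverses the orientation of the core; put $\sigma=\id$ or
$\sigma=\rho$ accordingly. By the uniqueness of tubular neighborhoods, a
further isotopy preserving the core makes $\phi=\sigma$ near $F\cap N$. Let
$\hat\phi$ be $\sigma$ on $N$ and $\phi\times\id$ on $S\times D$. The two
formulas agree near $\partial S\times D$.
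\end{proof}

\subsection{Round cobordisms as mapping tori}

For a fold block $W$, let $\mathcal{M}(W)$ be the group of automorphisms of $W$
modulo isotopy through automorphisms, where both are considered up to
shrinking. The next proposition is the heart of the proof.

\begin{proposition}\label{P:aut}
Let $W$ be a fold block with vanishing cycle $c$. Restriction to the top fiber
is an isomorphism $\mathcal{M}(W)\to\Map(F)(c)$, under which restriction to the
bottom fiber becomes $\Phi_c$.
\end{proposition}

\begin{proof}
Automorphisms preserve $c$, and the map is onto by Lemma~\ref{L:extend}. The
bottom fiber is $S$ capped off by two disks, and there $\hat\phi$ is an
extension of $\phi|_S$, which represents $\Phi_c(\phi)$. It remains to show
that an automorphism $T$ with $T|_F$ isotopic to the identity is trivial in
$\mathcal{M}(W)$.

\smallskip
\noindent\emph{Step 1: making $T$ the identity near $N$.}
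In the chart we have $T(0)=0$ and $q\circ T=q$. As $q$ is homogeneous, the
germs
\[ v\longmapsto T(sv)/s \qquad (0<s\leq1) \]
preserve $q$, and this family extends smoothly to $s=0$ by the derivative
$dT_0$. So $dT_0$ lies in $\mathrm{SO}(2,1)$, whose two components contain
$\id$ and $\rho$. Thus a smooth path $L_s$ of $q$-preserving germs fixing $0$
leads from $T$ to some $\sigma\in\{\id,\rho\}$. The vector field
$\dot L_s\circ L_s^{-1}$ annihilates $q$, and still does after multiplication
by a cut-off function equal to $1$ near $0$. Composing $T$ with the resulting
flow, we get $T=\sigma$ near the critical point, and hence near $N$ after
shrinking. Finally $\sigma=\id$, because $\rho$ reverses the homologically
nontrivial curve $c$.

\smallskip
\noindent\emph{Step 2: making $T|_S$ trivial in $\Map(S)$.}
By Theorem~\ref{T:kernel}, $T|_S$ represents a power of
$t_{\delta_1}t_{\delta_2}^{-1}$. Choose $\beta\colon[0,4\e]\to[0,1]$ equal to
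$1$ near $[0,3\e]$ and to $0$ near $4\e$. The rotations
\[ R_s(x,z)=\bigl(x,\,e^{2\pi i s\beta(x^2+|z|^2)}z\bigr)
   \qquad (0\leq s\leq 1), \]
extended by the identity, form an isotopy of automorphisms with $R_0=\id$, and
$R_1$ is the identity near $N$. Within the chart, $F$ has coordinates
$(x,\arg z)$, and as $x$ increases the angle of rotation of $R_1$ goes from $0$
to $2\pi$ and back to $0$. Therefore $R_1|_S$ represents
$(t_{\delta_1}t_{\delta_2}^{-1})^{\pm1}$, and we compose $T$ with a suitable
power of $R_1$.

\smallskip
\noindent\emph{Step 3: contracting.}
On $S\times D$ we now have $T(y,u)=(\tau_u(y),u)$, where each $\tau_u$ is the
identity near $\partial S$ and $\tau_\e$ is trivial in $\Map(S)$. Deform
$\tau_u$ to $\tau_\e$ through $\tau_{u+s(\e-u)}$, and then $\tau_\e$ to the
identity, keeping a neighborhood of $N$ fixed throughout.
\end{proof}

Let $f$ be a BLF with $Z\neq\emptyset$. Take any thin collar $S^1\times D$ of
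$f(Z)=S^1\times\{0\}$, with coordinates $\theta\in\R/\Z$ and $u\in[-\e,\e]$,
such that $u>0$ on the higher side and $\theta$ gives its boundary orientation.
The preimage of the collar is the \emph{round cobordism}.

\begin{lemma}\label{L:torus}
For small $\e$, the slice $W=f^{-1}(\{0\}\times D)$ with $h=u\circ f$ is a fold
block, and the round cobordism is isomorphic over $S^1\times D$ to the mapping
torus
\[ [0,1]\times W\,/\,(1,w)\sim(0,T(w)) \]
of an automorphism $T$ of $W$.
\end{lemma}

\begin{proof}
In fold charts $f$ is $(t,v)\mapsto(t,s)=(t,q(v))$, and the higher side is
$s>0$. The arc $\{0\}\times D$ is transverse to $\{s=0\}$, so it is locally
parametrized by $s$, with $u=k(s)$, $k(0)=0$ and $k'(0)>0$. Then $v$ is a local
coordinate on $W$ in which $h=k\circ q$, and the Morse lemma provides the chart
of a block.

The vector field $\partial_\theta$ lifts through $f$ near every regular point.
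It also lifts near a fold point: being tangent to $\{s=0\}$, it has the form
$a\,\partial_t+bs\,\partial_s$ with $a,b$ smooth, and
\[ (a\circ f)\,\partial_t+\tfrac12(b\circ f)\textstyle\sum_j v_j\partial_{v_j} \]
is a lift. A partition of unity gives a lift on the whole round cobordism. Its
flow preserves $u\circ f$ and gives the required isomorphism, with $T$ the
time-one map.
\end{proof}

\subsection{Hurwitz cycle systems of BLFs}

We can now determine which tuples of curves occur, and how they depend on the
choices.

\begin{lemma}\label{L:realize}
A tuple $(c;c_1,\ldots,c_n)$ is a cycle system of some genus-$g$ BLF if and
only if it is a Hurwitz cycle system.
\end{lemma}

\begin{proof}
Given a BLF with a fold, choose the collar so that $\alpha$ ends along
$\{0\}\times D$. The automorphism $T$ of Lemma~\ref{L:torus} restricts on the
top fiber to the boundary monodromy $\mu$ of the higher side. By
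Proposition~\ref{P:aut}, $\mu(c)=c$, and the monodromy along
$S^1\times\{-\e\}$ is $\Phi_c(\mu)$. This circle bounds a disk of regular
values, so $\Phi_c(\mu)=1$.

Conversely, given a Hurwitz cycle system, attach Lefschetz blocks with
vanishing cycles $c_1,\ldots,c_n$ to $\Sigma_g\times D^2$ over successive
boundary arcs. This is a Lefschetz fibration over a disk with boundary
monodromy $\mu$. By Proposition~\ref{P:aut}, a fold block with top fiber
$\Sigma_g$ and vanishing cycle $c$ has an automorphism inducing $\mu$. Its
mapping torus maps to $S^1\times D$ with one circle of indefinite folds. Glue
its top boundary to the Lefschetz fibration by a bundle isomorphism which is
the identity on the fiber $\Sigma_g$. The bottom boundary has monodromy
$\Phi_c(\mu)=1$, so we can close up with $\Sigma_{g-1}\times D^2$.

Without a fold the same arguments apply, with the round cobordism omitted and
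$\Sigma_g\times D^2$ as the last piece.
\end{proof}

\begin{lemma}\label{L:paths}
The cycle systems of a BLF, for all path systems and markings, form exactly one
Hurwitz equivalence class.
\end{lemma}

\begin{proof}
Changes of marking are the simultaneous actions. Contract $\alpha$ towards its
end point and slide it along $f(Z)$ (or through regular values, if
$Z=\emptyset$), dragging $y_0$ and the other arcs along. In this way any path
system can be isotoped to have a prescribed short arc $\alpha$, and the cycle
system is unchanged if we transport the marking. The higher side cut open along
$\alpha$ is a disk with $y_0$ on its boundary. By Section~\ref{S:BLF}, the
remaining choices therefore account exactly for the sequences of elementary
transformations and their inverses.
\end{proof}

\subsection{Isomorphisms of BLFs}

Together with Lemmas~\ref{L:realize} and~\ref{L:paths}, the following completes
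the proof of Theorem~\ref{T:main}.

\begin{theorem}\label{T:iso}
Two BLFs $f,f'$ of genus $g\geq3$ are isomorphic if and only if their cycle
systems are Hurwitz equivalent.
\end{theorem}

\begin{proof}
An isomorphism carries a path system and marking for $f$ to ones for $f'$ with
the same cycles, so the ``only if'' part follows from Lemma~\ref{L:paths}.

For the ``if'' part, Lemma~\ref{L:paths} lets us choose the data so that the
two cycle systems are equal. Compose $f'$ with a diffeomorphism of $S^2$ which
matches the round images, the Lefschetz values, the base points and the isotopy
classes of the path systems. We may take it to match the Lefschetz charts of
the base as well, since any two oriented charts at a point are isotopic. We can
then use the same small disks $D_i$ around the $y_i$, the same collar
$S^1\times D$ and the same path system for $f$ and $f'$, with each $\alpha_i$
and $\alpha$ ending along the segment from $\e$ to $0$ in $D_i$ and in
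$\{0\}\times D$, respectively. We construct an isomorphism covering the
identity of $S^2$.

Deleting these last segments from the path system leaves a tree of regular
values. Over a thin neighborhood of the tree both fibrations are trivial, so
the markings give an isomorphism $\Psi_0$ between them there. At the ends of
the tree, $\Psi_0$ restricts to diffeomorphisms $\phi,\phi_1,\ldots,\phi_n$
between the top fibers of the blocks over $\{0\}\times D,D_1,\ldots,D_n$, and
these match the vanishing cycles.

\smallskip
\noindent\emph{Near the critical values.}
Lemma~\ref{L:extend} gives isomorphisms $\hat\phi_i$ over the $D_i$, and an
isomorphism $\hat\phi\colon W\to W'$ of the fold blocks. Write the round
cobordisms as the mapping tori of $T$ and $T'$, as in Lemma~\ref{L:torus}. Both
of these induce $\mu$ on the top fiber, so the automorphism
\[ G=\hat\phi^{-1}\circ(T')^{-1}\circ\hat\phi\circ T \]
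is isotopic to the identity on that fiber. By Proposition~\ref{P:aut}, after
shrinking there is an isotopy of automorphisms $G_\theta$ from $G_0=\id$ to
$G_1=G$, which we take to be stationary near its ends. Since
$T'\circ\hat\phi\circ G_1=\hat\phi\circ T$, the map
\[ (\theta,w)\longmapsto\bigl(\theta,\hat\phi(G_\theta(w))\bigr) \]
is an isomorphism of the round cobordisms. (If $Z=\emptyset$, only the
$\hat\phi_i$ are needed.)

\smallskip
\noindent\emph{Along the paths.}
Near the end of each path, the local isomorphism just constructed is fiberwise
isotopic to $\Psi_0$. Running through such an isotopy as we move along the path
joins the two. We obtain an isomorphism over a neighborhood of the graph
$\Gamma=f(Z)\cup\alpha\cup\alpha_1\cup\cdots\cup\alpha_n$.

\smallskip
\noindent\emph{Over the rest.}
The complement of a thin regular neighborhood of $\Gamma$ consists of two disks
of regular values, with fibers of genus $g$ and $g-1$, or of just the first one
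if $Z=\emptyset$. As $g-1\geq2$, the isomorphism extends over these disks by
Theorem~\ref{T:EE}. It covers the identity and preserves the orientations of
the fibers, so it is orientation-preserving.
\end{proof}

\begin{remark}
The hypothesis $g\geq3$ was used only for the disk on the lower side. Without
folds the proof therefore works for $g\geq2$, which is the theorem of Kas and
Matsumoto. With a fold and $g=2$, it shows that BLFs with equivalent cycle
systems differ at most by a fiber-preserving regluing of $T^2\times D^2$. For
$g=1$ the classification fails, as noted in \cite{BH} on the basis of
\cite{BK,H}.
\end{remark}

\end{document}
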